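\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\Aut{\mathrm{Aut}_\Q(Y)}
\DeclareMathOperator{\disc}{disc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of Kim's bound for cubic Thue-Mahler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $h(x,y)$ be an integral binary cubic form of discriminant $\delta\neq0$, and let $S$ be a finite set of primes containing those which divide $2\delta$. D.~Kim bounded the number of solutions of the associated Thue-Mahler equation by means of the number of elliptic curves over $\Q$ with good reduction outside $S$. We prove his theorem by one change of variables, which moves a solution to infinity. No quartic forms, covariants or elimination are needed. The same change of variables refines the inequality to an exact formula, and recovers the solutions from the curves.
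\end{abstract}

\tableofcontents

\section{Introduction}\label{section:1}
Fix a binary cubic form $h(x,y)$ with integer coefficients and discriminant $\delta\ne0$, and a set $S=\{p_1,\dots,p_s\}$ of $s$ primes. We wish to count the coprime integers $x,y$ which satisfy the Thue-Mahler equation
\begin{align}\label{eq:TM}
h(x,y)=\pm p_1^{e_1}\cdots p_s^{e_s}
\end{align}
for some $e_1,\dots,e_s\ge0$. Write $Z$ for the set of the three zeros of $h$ in $\mathbb P^1(\overline\Q)$, write $Y$ for the open subscheme $h\neq0$ of $\mathbb P^1$, and put $M=p_1\cdots p_s$ and $\Z_S=\Z[1/M]$. The solutions of \eqref{eq:TM}, taken up to a common sign, are then the points $t=(x:y)$ of $Y(\Z_S)$.

Mahler proved that this set is finite, and Evertse \cite{Evertse} bounded its size in terms of $s$ alone. Kim \cite{Kim} compared it with a set of elliptic curves, as follows.

\begin{theorem}[Kim]\label{thm:main}
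Suppose that every prime divisor of $2\delta$ lies in $S$. Denote by $G(S)$ the number of $\Q$-isomorphism classes of elliptic curves over $\Q$ with good reduction outside $S$. Then
\begin{align}\label{eq:main1}
|Y(\Z_S)|\le|\Aut|\cdot G(S).
\end{align}
Consequently, for every $\varepsilon>0$,
\begin{align}\label{eq:main2}
|Y(\Z_S)|\le|\Aut|\cdot k_2M^{\frac12+\varepsilon},
\end{align}
where $k_2=k_2(\varepsilon)$ is the constant in the Brumer-Silverman bound for $G(S)$.
\end{theorem}

Kim's proof attaches to $t$ a quartic model of an elliptic curve. It then uses invariant theory and elimination to produce a sextic form which vanishes at all $t$ giving a prescribed curve.

The purpose of this note is to give a simpler proof. A matrix in $\mathrm{SL}_2(\Z)$ moves $t$ to infinity. After division by the unit $h(x,y)$, the form becomes a monic cubic $f_t$ whose discriminant is a unit of $\Z_S$, so that $w^2=f_t(u)$ has good reduction outside $S$. An isomorphism between two such curves is affine in $u$. Read in the original coordinates, this affine map is an automorphism of $Y$ which takes one solution to the other. This is the whole proof of \eqref{eq:main1}, and it quotes only two textbook facts on Weierstrass equations. The theorem of Brumer and Silverman \cite{BS} is used only where the statement itself calls for it, in passing from \eqref{eq:main1} to \eqref{eq:main2}.

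The same construction shows what is lost in \eqref{eq:main1}. Let $G_h(S)$ count those curves, among the $G(S)$, whose three points of order two form a Galois set isomorphic to $Z$. We shall see that
\begin{align}\label{eq:exact}
2^{s+1}\,|Y(\Z_S)|=|\Aut|\cdot G_h(S).
\end{align}

The note is arranged as follows. Section~\ref{section:2} constructs the map $\kappa$ from solutions to curves, and Section~\ref{section:3} bounds its fibres. Theorem~\ref{thm:main} is deduced in Section~\ref{section:4}. The later sections are not needed for its proof. In Section~\ref{section:5} we recover the solutions from the curves and prove \eqref{eq:exact}, in Section~\ref{section:6} we give examples, and in Section~\ref{section:7} we compare the argument with earlier ones and say what it owes to them.

\section{Construction of $\kappa$}\label{section:2}
From now on $S$ contains the prime divisors of $2\delta$. We use the usual discriminant: if $h=\prod_{i=1}^3(a_ix+b_iy)$ over $\overline\Q$, then
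\begin{align}
\delta=\prod_{i<j}(a_ib_j-a_jb_i)^2.
\end{align}
It is unchanged by substitutions of determinant one, and it is multiplied by $m^4$ when $h$ is multiplied by $m$. If $h(1,0)=1$, it is the discriminant of the polynomial $h(u,1)$.

Matrices act on $\mathbb P^1$ by M\"obius transformations, where $u=(u:1)$ and $\infty=(1:0)$. Since an automorphism of the curve $Y_\Q$ extends to $\mathbb P^1$, we have
\begin{align}\label{eq:aut}
\Aut=\{\sigma\in\mathrm{PGL}_2(\Q):\sigma(Z)=Z\},
\end{align}
a group of order at most six.

\subsection{Weierstrass equations}
For a monic separable cubic $f\in\Q[u]$, let $R(f)\subset\overline\Q$ be its set of roots, and let $E(f)$ be the elliptic curve $w^2=f(u)$. We use two standard facts.
\begin{enumerate}
\item[(W1)] If $f\in\Z_S[u]$ and $\disc f\in\Z_S^\times$, then $E(f)$ has good reduction outside $S$.
\item[(W2)] The curves $E(f_1)$ and $E(f_2)$ are isomorphic over $\Q$ if and only if some map $\alpha(u)=\lambda^2u+r$, with $\lambda\in\Q^\times$ and $r\in\Q$, carries $R(f_1)$ onto $R(f_2)$.
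\end{enumerate}
The first holds because the equation has discriminant $16\disc f$ and $2\in S$; see \cite[III.1 and VII.5]{Silverman}. For the second, isomorphisms of Weierstrass equations have the shape $(u,w)\mapsto(\lambda^2u+r,\lambda^3w+\mu u+\nu)$ by \cite[Proposition~III.3.1(b)]{Silverman}. Our equations have no terms in $uw$ or $w$, so $\mu=\nu=0$, and the remaining condition is $f_2(\lambda^2u+r)=\lambda^6f_1(u)$.

\subsection{Moving a solution to infinity}
For each $t\in Y(\Z_S)$, fix coprime integers $x,y$ with $t=(x:y)$, and integers $x^*,y^*$ with $xy^*-x^*y=1$. Put
\begin{align}
\gamma_t=\begin{pmatrix}x&x^*\\y&y^*\end{pmatrix},
\qquad
f_t(u)=\frac{h(xu+x^*,\,yu+y^*)}{h(x,y)}.
\end{align}
By construction,
\begin{align}\label{eq:key}
\gamma_t(\infty)=t\qquad\text{and}\qquad\gamma_t(R(f_t))=Z.
\end{align}

\begin{proposition}\label{prop:good}
The polynomial $f_t$ is a monic separable cubic, and $E(f_t)$ has good reduction outside $S$.
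\end{proposition}
\begin{proof}
The numerator of $f_t$ lies in $\Z[u]$, and its coefficient of $u^3$ is $h(x,y)\in\Z_S^\times$. So $f_t$ is a monic cubic in $\Z_S[u]$. Since $\det\gamma_t=1$, we have $\disc f_t=\delta/h(x,y)^4\in\Z_S^\times$. Now apply (W1).
\end{proof}

\begin{definition}
For $t\in Y(\Z_S)$, let $\kappa(t)$ be the $\Q$-isomorphism class of $E(f_t)$.
\end{definition}

\section{Fibres of $\kappa$}\label{section:3}

\begin{proposition}\label{prop:fibre}
If $\kappa(t)=\kappa(t')$, then $t'=\sigma(t)$ for some $\sigma\in\Aut$. In particular, each fibre of $\kappa$ has at most $|\Aut|$ elements.
\end{proposition}
\begin{proof}
By (W2), an affine map $\alpha$ with rational coefficients carries $R(f_t)$ onto $R(f_{t'})$. Being affine, it fixes $\infty$. Hence \eqref{eq:key} gives
\begin{align}
(Z,t)\xrightarrow{\ \gamma_t^{-1}\ }(R(f_t),\infty)\xrightarrow{\ \alpha\ }(R(f_{t'}),\infty)\xrightarrow{\ \gamma_{t'}\ }(Z,t').
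\end{align}
The composite $\sigma=\gamma_{t'}\alpha\gamma_t^{-1}$ lies in $\Aut$ by \eqref{eq:aut}, and it sends $t$ to $t'$.
\end{proof}

\section{The main theorem}\label{section:4}
We first record the estimate which defines the constant $k_2$.

\begin{theorem}[Brumer and Silverman \cite{BS}]\label{thm:BS}
For every $\varepsilon>0$ there is a constant $k_2$, depending only on $\varepsilon$, such that $G(S)\le k_2M^{\frac12+\varepsilon}$ for every finite set $S$ of primes with product $M$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:good}, the map $\kappa$ takes at most $G(S)$ values. By Proposition~\ref{prop:fibre}, it takes each of them at most $|\Aut|$ times. This proves \eqref{eq:main1}, and Theorem~\ref{thm:BS} turns it into \eqref{eq:main2}.
\end{proof}

\begin{remark}
Section~4 of \cite{Kim} restates the theorem with strict inequalities, and these hold too. The curves $E(u^3-u)$ and $E(u^3+u)$ have good reduction outside $2$, and they have respectively three and one rational points of order two. By \eqref{eq:key}, every $E(f_t)$ has as many rational points of order two as $Z$ has rational points. So $\kappa$ misses at least one of these two curves.
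\end{remark}

\begin{remark}
Any other bound for $G(S)$ can be inserted in the same way. Assuming the Birch and Swinnerton-Dyer conjecture and the generalised Riemann hypothesis for the curves $w^2=u^3+n$, Brumer and Silverman obtain $G(S)\le k_4M^{k_5/\log\log M}$ with absolute constants $k_4,k_5$. This gives the conditional estimate $|Y(\Z_S)|<|\Aut|\cdot k_4M^{k_5/\log\log M}$ of \cite[Section~4]{Kim}.
\end{remark}

\section{Algorithmic aspects: from curves to solutions}\label{section:5}
Kim's proof is constructive, in that it finds $Y(\Z_S)$ from a list of the curves with good reduction outside $S$. We show that ours is constructive too, and we prove \eqref{eq:exact} on the way.

Every curve in that list can be written as $E(f)$ with
\begin{align}\label{eq:model}
f\in\Z_S[u]\ \text{ a monic cubic},\qquad \disc f\in\Z_S^\times.
\end{align}
To see this, complete the square in a global minimal equation \cite[Corollary~VIII.8.3]{Silverman}. For such $f$, put
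\begin{align}
T(f)=\{g\in\mathrm{PGL}_2(\Q):g(R(f))=Z\}.
\end{align}
Each of the six bijections $R(f)\to Z$ is induced by a unique M\"obius transformation over $\overline\Q$. By uniqueness, this transformation is rational exactly when the bijection commutes with the Galois action. Thus $T(f)$ can be computed, and it is non-empty exactly when $E(f)$ is counted by $G_h(S)$. In that case it is a coset of $\Aut$.

\begin{proposition}\label{prop:converse}
Let $f$ satisfy \eqref{eq:model}, and let $g\in T(f)$. Then $g$ is represented by a matrix in $\mathrm{GL}_2(\Z_S)$, and $g(\infty)\in Y(\Z_S)$.
\end{proposition}
\begin{proof}
Represent $g$ by an integer matrix whose entries have no common factor. Let $p\notin S$, and let $\mathfrak p$ be a prime above $p$ in the splitting field of $f$. The roots $\theta_1,\theta_2,\theta_3$ of $f$ are integral at $\mathfrak p$ and distinct modulo $\mathfrak p$. Since $p\nmid\delta$, the points $g(\theta_i)$ of $Z$ reduce to the three distinct zeros of $h$ modulo $\mathfrak p$.

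Suppose that the matrix has rank one modulo $p$. Its kernel then contains at most one of the reduced vectors $(\theta_i,1)$, and the others are sent to non-zero vectors on a single line. So two points of $Z$ have the same reduction, which is false. Hence the matrix is invertible modulo $p$. As $\infty$ differs from every $\theta_i$ modulo $\mathfrak p$, the point $g(\infty)$ is not a zero of $h$ modulo $p$. Both conclusions hold for all $p\notin S$, as required.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $f$ run over cubics satisfying \eqref{eq:model}, one for each isomorphism class of elliptic curves with good reduction outside $S$. Then
\begin{align}\label{eq:list}
Y(\Z_S)=\bigcup_f\,\{g(\infty):g\in T(f)\},
\end{align}
and $2^{s+1}|Y(\Z_S)|=|\Aut|\cdot G_h(S)$.
\end{theorem}
\begin{proof}
Let $D$ be the set of the $2^{s+1}$ positive and negative divisors of $M$. They represent $\Z_S^\times$ modulo squares. Given $f$ and $g\in T(f)$, put $t=g(\infty)$. By Proposition~\ref{prop:converse}, we have $t\in Y(\Z_S)$, and $\gamma_t^{-1}g$ is represented by an upper triangular matrix in $\mathrm{GL}_2(\Z_S)$. It is therefore an affine map whose slope lies in $\Z_S^\times$. So there is a unique $n\in D$ for which
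\begin{align}\label{eq:factor}
g(u)=\gamma_t\bigl(\alpha(u)/n\bigr),\qquad \alpha(u)=\lambda^2u+r,
\end{align}
with $\lambda\in\Q^\times$ and $r\in\Q$. We claim that $(f,g)\mapsto(t,n)$ is a bijection onto $Y(\Z_S)\times D$. This implies both assertions, since there are $|\Aut|\cdot G_h(S)$ pairs $(f,g)$.

Fix $(t,n)$. The cubic $f_{t,n}(u)=n^3f_t(u/n)$ satisfies \eqref{eq:model}, and its set of roots is $nR(f_t)$. By \eqref{eq:key}, a map $g$ of the shape \eqref{eq:factor} belongs to $T(f)$ if and only if $\alpha$ carries $R(f)$ onto $R(f_{t,n})$. By (W1) and (W2), such an $\alpha$ exists for exactly one $f$ in our list. It is also unique. Indeed, two choices differ by an affine map of positive rational slope which permutes $R(f)$. Such a map has finite order, and is therefore the identity. This proves the claim.
\end{proof}

The fibre of $\kappa$ over $E(f)$ consists of the points $g(\infty)$ for those $g\in T(f)$ which have $n=1$. As in \cite{Kim}, modularity enters only when one wants the list of curves itself, which can be computed with modular symbols \cite{Cremona}.

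\section{Examples}\label{section:6}

\subsection{One curve}
Let $h=xy(x-y)$ and $S=\{2,3,5\}$, so that $Z=\{0,1,\infty\}$. The curve 960e6, which is treated in \cite[Section~6]{Kim} by factoring a sextic, is $E(f)$ for
\begin{align}
f=u^3-u^2-21345u-1190943=(u+81)(u+87)(u-169).
\end{align}
The transformation taking the roots $\theta_1,\theta_2,\theta_3$ to $0,1,\infty$ has value $(\theta_2-\theta_3)/(\theta_2-\theta_1)$ at infinity. The ordering $-81,-87,169$ gives $t=(128:3)$, and indeed $h(128,3)=2^7\cdot3\cdot5^3$. The other orderings give the rest of the orbit of $t$.

\subsection{The set $S=\{2\}$}
The table shows some evident solutions for four forms, with the number of curves for which they account according to \eqref{eq:exact}.
\begin{align*}
\begin{array}{|c|c|c|c|}
\hline
h(x,y)&\text{values of }x/y&|\Aut|&\text{curves}\\\hline
xy(x-y)&-1,\ 2,\ 1/2&6&2\\\hline
(x^2+y^2)y&0,\ \pm1&2&6\\\hline
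(x^2+2y^2)y&0&2&2\\\hline
(x^2-2y^2)y&0,\ \pm1,\ \pm2,\ \pm3/2&2&14\\\hline
\end{array}
\end{align*}
The four splitting fields are distinct, so no curve is counted twice. The total is $24$, which is Ogg's value of $G(\{2\})$ \cite{Ogg}. Hence all four lists of solutions are complete.

\section{Comparison with earlier work}\label{section:7}
Theorem~\ref{thm:main}, and the plan of bounding the image and the fibres of a map $\kappa$, are due to Kim. Our curve is also his, up to the twist by $-1$. Indeed, the substitution $(U,V)=(xu+x^*,yu+y^*)$ turns his quartic model
\begin{align}
w^2=h(x,y)\,h(U,V)\,(yU-xV)
\end{align}
into $w^2=-h(x,y)^2f_t(u)$.

The difference lies in what has to be proved. In \cite[Sections~2 and~3]{Kim}, the family of quartics is constructed as a quotient by $\mathbb G_m\times\mathbb G_m$. The classification of pairs of a linear and a cubic form by two invariants is then quoted from classical invariant theory. Eliminating a scalar gives a form of degree $24$, from which a sextic $J_6$ is split off and shown to be non-zero. Finally, the bound six for a fibre is lowered to $|\Aut|$ by the remark that the isomorphisms between two cubics form a torsor. That last remark is the ancestor of Proposition~\ref{prop:fibre}. Our point is that, with $t$ placed at infinity, it can be applied at once, and all the steps before it can be dropped.

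Bennett and Dahmen \cite{BD} had earlier attached Frey curves to cubic forms, using the syzygy among their covariants, and had discussed solving Thue-Mahler equations with them. Von K\"anel and Matschke \cite{vKM} reduce \eqref{eq:TM} to $3^s$ Thue equations, and pass from these to Mordell equations by invariant theory. The general principle that forgetting a level structure sends integral points of a moduli scheme to elliptic curves, with controlled fibres, is formulated by von K\"anel \cite[Section~3]{vK}. Proposition~\ref{prop:fibre} is in that spirit, but it requires no moduli interpretation of $Y$. Moving a primitive solution to $(1,0)$ by a unimodular substitution is a classical device in the theory of binary forms, going back to Lagrange.

The passage from curves to equations, used in Section~\ref{section:5}, is also classical. Bennett, Gherga and Rechnitzer \cite{BGR} compute curves of given conductor from cubic Thue-Mahler equations. Koutsianas \cite{Koutsianas} does so from unit equations in the $2$-division field, followed by quadratic twisting. Formula \eqref{eq:exact} should be regarded as a counting form of this known correspondence.

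\end{document}
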